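# An elementary proof that the attenuated ray transform on simple surfaces is injective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo and Uhlmann proved that the attenuated geodesic ray transform on a simple surface is injective for every smooth complex attenuation. The known proofs rest on a surjectivity theorem for an adjoint ray transform, which is proved with pseudodifferential operators. We replace that theorem by one explicit function: the exponential of the angle at which a geodesic leaves a slightly larger surface. Injectivity then follows from a single energy identity. The same argument covers functions, 1-forms and tensors of every order.

## 1. Introduction

A compact connected Riemannian surface $(M,g)$ with boundary is *simple* if $\partial M$ is strictly convex, every geodesic leaves $M$ in finite time, and there are no conjugate points. (The definition in [SU] is worded differently. The remark in Section 6 covers that wording too.)

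Let $SM$ be the unit circle bundle, $\varphi_t$ the geodesic flow, $X$ its generator, and $\tau(\zeta)$ the exit time of $\zeta=(x,v)\in SM$. We regard functions on $M$ as functions on $SM$. For $a\in C^\infty(M,\mathbb C)$ and $F\in C^\infty(SM,\mathbb C)$ put

$$
u(\zeta)=\int_0^{\tau(\zeta)}F(\varphi_t\zeta)\,\exp\Big(\int_0^t a(\varphi_s\zeta)\,ds\Big)\,dt. \tag{1}
$$

The *attenuated ray transform* $I^aF$ is the restriction of $u$ to the inward vectors at $\partial M$. We say that $F$ has *degree at most $m$* if it is a trigonometric polynomial of degree at most $m$ on each fibre. Degree at most $-1$ means $F=0$.

**Theorem.** *Let $(M,g)$ be a simple surface and let $a\in C^\infty(M,\mathbb C)$. Suppose that $F\in C^\infty(SM,\mathbb C)$ has degree at most $m$, where $m\ge0$, and that $I^aF=0$. Then $F=(X+a)p$ for a smooth $p$ of degree at most $m-1$ with $p|_{\partial SM}=0$. In particular:*

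1. *If $f\in C^\infty(M,\mathbb C)$ and $I^af=0$, then $f=0$.*
2. *If $\alpha$ is a smooth 1-form and $I^a(f+\alpha)=0$, then $f=ap$ and $\alpha=dp$ for some $p\in C^\infty(M,\mathbb C)$ with $p|_{\partial M}=0$.*

Statement 1 is the main theorem of Salo and Uhlmann [SU, Theorem 1.1], and statement 2 is their Theorem 1.2. For general $m$ the result is due to Paternain, Salo and Uhlmann [PSU2] when $a=0$, and is proved for general $a$ by Krishnan, Mishra and Monard [KMM]. The contribution of this paper is the proof. We do not revisit the stability estimate or the reconstruction procedure of [SU].

### Previous proofs

Mukhometov [Mu] treated functions with $a=0$. The Euclidean case is due to Arbuzov, Bukhgeim and Kazantsev [ABK] and to Novikov [No]. Energy estimates alone were known to suffice under extra hypotheses, such as small attenuation [DKSU] or negative curvature [PS1]. For the full theorem there are two routes.

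**Removing the attenuation.** Salo and Uhlmann solve $Xw=-a$ with $w$ fibrewise holomorphic, and then use injectivity of the unattenuated transform. To find $w$ they prove that an adjoint ray transform is onto $C^\infty(M)$. This uses the ellipticity of a pseudodifferential normal operator, a closed range theorem, and injectivity of the unattenuated transform on solenoidal 1-forms. The textbook account [PSU3, Chapter 12] and the short second proof in [KMM] also rely on such a $w$.

**Making a curvature term positive.** Paternain, Salo and Uhlmann [PSU1] treat skew-Hermitian attenuations with a Pestov identity, after a holomorphic change of gauge that gives the curvature of the connection a sign. Paternain and Salo [PS2] reduce general matrix attenuations to that case. The change of gauge comes from the theorem of Pestov and Uhlmann [PU] that every smooth function on $M$ is the fibre average of a smooth first integral of the flow. The proof of that theorem is again microlocal.

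The recent paper of Eptaminitakis and Grebnev [EG] describes this surjectivity as crucial to the subject, and follows the second route on asymptotically hyperbolic surfaces. I know of no earlier proof of the full theorem that avoids such a surjectivity result.

### What is new

We take the second route and simplify it in two ways.

* **No surjectivity theorem is needed.** It is enough to have *one* first integral whose fibre average is strictly subharmonic. Lemma 1 writes one down.
* **The energy estimate takes one step.** In the Pestov identity we shift the vertical derivative by a half-integer. This leaves a spare positive term which absorbs the zeroth order part of the attenuation. It replaces the additional analysis of that part in [PSU1, Section 7], and it treats all $m$ at once (Lemma 3).

The proof uses no pseudodifferential operators, elliptic theory, Fredholm or duality arguments, and no earlier injectivity theorem. Its only geometric inputs are the standard facts in Section 2.

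Several ideas are borrowed. The strategy of making the curvature large and then truncating the Fourier series is from [PSU1]. The commutator derivation of the Pestov identity is from [PSU2]. The reduction to an imaginary attenuation in Lemma 2 is the scalar case of an idea in [PS2]. Exponentiating a function without critical points is the classical device of Hopf's lemma and of Carleman estimates. The regularity statement in Lemma 4 is known [PSU1, Proposition 5.2], and we include a direct proof.

## 2. Standard facts

See [PSU3] for this material. The surface $M$ is a disc, and we fix an orientation.

**The frame.** Let $V$ generate the rotation of the fibres of $SM$, and let $K$ be the Gauss curvature. The vector fields $X$, $X_\perp$, $V$ form a frame on $SM$, with

$$
[X,V]=X_\perp,\qquad [V,X_\perp]=X,\qquad [X,X_\perp]=-KV. \tag{2}
$$

For a function $q$ on $M$ we have

$$
VXq=-X_\perp q,\qquad VX_\perp q=Xq,\qquad (X^2+X_\perp^2)q=\Delta q. \tag{3}
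$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the Hermitian product and norm of $L^2(SM)$ with the Liouville measure. The three fields preserve this measure, and $V$ is tangent to $\partial SM$. Hence $(Vy,z)=-(y,Vz)$ always, and $(Xy,z)=-(y,Xz)$ if $y$ or $z$ vanishes on $\partial SM$.

**Fourier modes.** Each $y\in C^\infty(SM)$ has an orthogonal expansion $y=\sum_{k\in\mathbb Z}y_k$ with $Vy_k=iky_k$. The terms decay rapidly in every $C^j$ norm, so every subseries is smooth. The mode $y_0$ is the fibre average. By (2), the operators $\eta_\pm=\frac12(X\pm iX_\perp)$ of [GK] send mode $k$ to mode $k\pm1$. Also $X=\eta_++\eta_-$.

Let $\Omega_{\le m}$ be the space of smooth $y$ with $y_k=0$ for $k>m$. Then $\Omega_{\le0}\cdot\Omega_{\le m}\subset\Omega_{\le m}$. In particular, $w\in\Omega_{\le0}$ implies $e^{\pm w}\in\Omega_{\le0}$.

**The index form.** Since there are no conjugate points, along each maximal geodesic we have $\int_0^\tau(|\dot Y|^2-K|Y|^2)\,dt\ge0$ for every complex function $Y$ vanishing at both ends.

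Let $\beta,y\in C^\infty(SM)$, with $\beta$ real and $y|_{\partial SM}=0$. Take $Y(t)=y(\varphi_t\zeta)\exp\big(i\int_0^t\beta(\varphi_s\zeta)\,ds\big)$ and integrate over all geodesics by Santaló's formula. This gives

$$
\|(X+i\beta)y\|^2-(Ky,y)\ge0. \tag{4}
$$

This is our only use of the absence of conjugate points.

**A larger surface.** Extend $g$ and $a$ smoothly past $\partial M$. Let $\rho$ be the signed distance to $\partial M$, positive outside, and let $M_1=M\cup\{0\le\rho\le\varepsilon\}$. For small $\varepsilon$ the level curves of $\rho$ in this collar are strictly convex. So along a geodesic leaving $M$, the function $\rho$ is convex and strictly increasing until it reaches $\varepsilon$. Every geodesic from $SM$ therefore meets $\partial M_1$ transversally. By the implicit function theorem, the exit time $\tau_1$ from $M_1$ is smooth on $SM$. In particular, $\tau\le\tau_1$ is bounded.

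## 3. An explicit weight

**Lemma 1.** *There is a real $h\in C^\infty(SM)$ with $Xh=0$, $h(x,-v)=h(x,v)$ and $\Delta h_0>0$ on $M$.*

*Proof.* For $\zeta\in SM$ let $\psi(\zeta)\in(-\frac\pi2,\frac\pi2)$ be the signed angle between the exit vector $\varphi_{\tau_1(\zeta)}\zeta$ and the outer normal of $\partial M_1$. Then $\psi$ is smooth and $X\psi=0$. The exit map is the projection along flow lines onto the transversal $\partial SM_1$, so it is a submersion. The angle is a coordinate on that transversal. Hence $d\psi$ vanishes nowhere.

Let $L=X^2+X_\perp^2+V^2$. Since $SM$ is compact, for a large constant $N$ we have

$$
Le^{N\psi}=e^{N\psi}\Big(N^2\big((X_\perp\psi)^2+(V\psi)^2\big)+N\,L\psi\Big)>0.
$$

The operator $L=2(\eta_+\eta_-+\eta_-\eta_+)+V^2$ preserves each Fourier mode, and it equals $\Delta$ on functions on $M$. Therefore

$$
\Delta\big((e^{N\psi})_0\big)=(Le^{N\psi})_0>0.
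$$

Reversing $v$ preserves first integrals and fibre averages. So we may take $h(x,v)=e^{N\psi(x,v)}+e^{N\psi(x,-v)}$. ∎

In operator formulas, $(Xq)$, $(X_\perp q)$ and $(\Delta q)$ denote multiplication by these functions.

**Lemma 2.** *Given $a$, there is a real $b\in C^\infty(M)$ with the following property. For every $s\in\mathbb R$ there are $w\in\Omega_{\le0}$ and a real $q\in C^\infty(M)$ such that $\Delta q\ge s$ and*

$$
e^{w}(X+a)e^{-w}=X+ib-i(X_\perp q). \tag{5}
$$

*Proof.* The real function $r(\zeta)=-\int_0^{\tau_1(\zeta)}\operatorname{Re}a(\varphi_t\zeta)\,dt$ is smooth on $SM$, and $Xr=\operatorname{Re}a$. With $h$ from Lemma 1 and a constant $T>0$, put

$$
\sigma=r+Th,\qquad q=\sigma_0,\qquad w=\sigma_0+2\sum_{k<0}\sigma_k .
$$

For large $T$ we have $\Delta q=\Delta r_0+T\Delta h_0\ge s$.

The left side of (5) is $X+B$, where $B=a-Xw\in\Omega_{\le1}$. Since $\operatorname{Re}w=\sigma$ and $X\sigma=\operatorname{Re}a$, the function $B$ is purely imaginary. Thus $B_{-k}=-\overline{B_k}$, and $B$ has only three modes:

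$$
B_1=-\eta_+q,\qquad B_{-1}=\eta_-q,\qquad B_0=a-2\eta_+\sigma_{-1}.
$$

The first two add up to $-iX_\perp q$. Since $h$ is even, $\sigma_{-1}=r_{-1}$. So $B_0=ib$ for a real function $b$ that does not depend on $T$. ∎

## 4. The energy estimate

**Lemma 3.** *Let $b,q\in C^\infty(M)$ be real and let $m\in\mathbb Z$. Put*

$$
D=X+ib-i(X_\perp q),\qquad c=(m-\tfrac12)K+X_\perp b\in C^\infty(SM).
$$

*Assume that $\Delta q\ge s$ for a constant $s>6\|c\|_\infty+\|b\|_\infty^2$. If $y\in C^\infty(SM)$ vanishes on $\partial SM$ and $Dy\in\Omega_{\le m}$, then $y\in\Omega_{\le m-1}$.*

*Proof.* Let $z=\sum_{k\ge m}y_k$. It is smooth and vanishes on $\partial SM$. We must show that $z=0$.

The operator $D$ shifts modes by at most one, so $Dz$ has no modes below $m-1$. Since $Dz=Dy-D(y-z)$, it also has no modes above $m$. The symmetric operator

$$
\Lambda=-iV-m+\tfrac12
$$

acts on mode $k$ as multiplication by $\lambda_k=k-m+\frac12$. On the two modes of $Dz$ this is $\pm\frac12$, so

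$$
\|\Lambda Dz\|^2=\tfrac14\|Dz\|^2. \tag{6}
$$

*The identity.* Put $E=[D,\Lambda]$. From (2) and (3),

$$
E=-iX_\perp+(Xq),\qquad [\Lambda,E]=-X+i(X_\perp q)=ib-D,
$$

$$
[D,E]=iKV+(\Delta q)-(X_\perp b)=-K\Lambda+(\Delta q)-c .
$$

Since $D\Lambda=\Lambda D+E$,

$$
\Lambda D^2\Lambda-D\Lambda^2D=[\Lambda D,D\Lambda]=[\Lambda D,E]=\Lambda[D,E]+[\Lambda,E]D .
$$

Apply this to $z$ and take the product with $z$. The operator $D$ is formally skew-adjoint, and both $z$ and $\Lambda z$ vanish on $\partial SM$. So integration by parts gives

$$
\|\Lambda Dz\|^2-\|D\Lambda z\|^2=-(K\Lambda z,\Lambda z)+((\Delta q)z,\Lambda z)-(cz,\Lambda z)+(ibDz,z)+\|Dz\|^2 .
$$

By (4), $\|D\Lambda z\|^2\ge(K\Lambda z,\Lambda z)$. Together with (6), this yields

$$
((\Delta q)z,\Lambda z)+\tfrac34\|Dz\|^2\le|(cz,\Lambda z)|+|(bDz,z)|. \tag{7}
$$

*The three terms.* Let $Q=\sum_{k\ge m}\lambda_k\|z_k\|^2$, so that $Q\ge\frac12\|z\|^2$. Multiplication by $\Delta q$ preserves modes, hence

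$$
((\Delta q)z,\Lambda z)=\sum_{k\ge m}\lambda_k((\Delta q)z_k,z_k)\ge sQ .
$$

The function $c$ has only the modes $0,\pm1$. For $j,k\ge m$ with $|j-k|\le1$ we have $\lambda_k\le3\lambda_j$, and so $\lambda_k\le2\sqrt{\lambda_j\lambda_k}$. Summing over these pairs,

$$
|(cz,\Lambda z)|\le\|c\|_\infty\sum\lambda_k\|z_j\|\|z_k\|\le\|c\|_\infty\sum\big(\lambda_j\|z_j\|^2+\lambda_k\|z_k\|^2\big)\le6\|c\|_\infty Q .
$$

Finally,

$$
|(bDz,z)|\le\tfrac34\|Dz\|^2+\tfrac13\|b\|_\infty^2\|z\|^2\le\tfrac34\|Dz\|^2+\|b\|_\infty^2Q .
$$

So (7) gives $(s-6\|c\|_\infty-\|b\|_\infty^2)\,Q\le0$. Therefore $Q=0$ and $z=0$. ∎

## 5. Smoothness at the boundary

**Lemma 4.** *If $F\in C^\infty(SM)$ and $I^aF=0$, then the function $u$ in (1) is smooth on $SM$, vanishes on $\partial SM$, and satisfies $(X+a)u=-F$.*

*Proof.* Let $\Gamma\subset\partial SM$ be the set of unit vectors tangent to $\partial M$. By strict convexity, an orbit outside $\Gamma$ meets $\partial SM$ only at its two ends, and does so transversally. So $\tau$ and $u$ are smooth on $SM\setminus\Gamma$. The equation there and the boundary condition follow from (1). It remains to bound each derivative of $u$ on $SM\setminus\Gamma$, since $u$ then extends smoothly to $SM$.

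Call a smooth map $U:SM\setminus\Gamma\to\mathbb C^n$ *admissible* if:

* (a) $XU=AU+G$, where the matrix $A$ and the vector $G$ are smooth on all of $SM$;
* (b) the restriction of $U$ to $\partial SM\setminus\Gamma$ extends smoothly to $\partial SM$.

The function $u$ is admissible. Every admissible map is bounded, by Gronwall's inequality along orbits. By induction, it is enough to show that $(U,XU,X_\perp U,VU)$ is admissible whenever $U$ is.

Let $W$ be one of $X,X_\perp,V$. Property (a) follows from (2) and

$$
X(WU)=[X,W]U+A\,WU+(WA)U+WG .
$$

For (b), subtract from $U$ a map that is smooth on $SM$, so that $U=0$ on $\partial SM\setminus\Gamma$. This changes only $G$ in (a). On that set $dU$ is a multiple of $d\rho$ and $XU=G$, so

$$
WU=(W\rho)\,\frac{G}{X\rho}\qquad\text{on }\partial SM\setminus\Gamma .
$$

On $\partial SM$, the function $X\rho=d\rho(v)$ vanishes exactly on $\Gamma$, and its derivative along the fibre is nonzero there. So the quotient is smooth provided that $G|_\Gamma=0$.

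To check this, approach $\zeta\in\Gamma$ by strictly inward vectors $\zeta_j\in\partial SM$. By strict convexity their orbits have lengths $\ell_j\to0$. Since $U$ vanishes at both ends of each orbit, the mean of $AU+G$ over it is zero. Also $U=O(\ell_j)$ along it, because $XU$ is bounded. Letting $j\to\infty$ gives $G(\zeta)=0$. ∎

## 6. Proof of the Theorem

Let $u$ be as in Lemma 4 and $b$ as in Lemma 2. The lower bound on $s$ in Lemma 3 depends only on $b$, $m$ and the metric. Fix $s$ above that bound, and take $w$ and $q$ from Lemma 2.

The function $y=e^wu$ vanishes on $\partial SM$. By (5),

$$
Dy=e^w(X+a)u=-e^wF\in\Omega_{\le m}.
$$

Lemma 3 gives $y\in\Omega_{\le m-1}$, and hence $u=e^{-w}y\in\Omega_{\le m-1}$.

The same argument applies to the conjugate equation $(X+\bar a)\bar u=-\bar F$ and gives $\bar u\in\Omega_{\le m-1}$. Therefore $u_k=0$ whenever $|k|\ge m$, and $p=-u$ has the required properties.

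If $m=0$, then $p=0$ and so $f=0$. If $m=1$, then $p$ is a function on $M$, and the even and odd parts of $f+\alpha=(X+a)p$ give $f=ap$ and $\alpha=dp$. ∎

**Remark (the definition of simplicity).** The proof used only strict convexity, finite exit times, and nonnegativity of the index form. In [SU] a surface is called simple if $\partial M$ is strictly convex and any two boundary points are joined by a unique minimizing geodesic. This also implies those three properties, as follows.

Fix $x\in\partial M$ and let $x'$ run once round the boundary circle through $x$. By uniqueness, the initial direction of the minimizing geodesic from $x$ to $x'$ varies continuously. It goes from one tangent direction to the opposite one, so it takes every inward value. Thus every geodesic entering $M$ minimizes until it leaves. Its index form is therefore nonnegative, and its length is at most $\operatorname{diam}M$. The union of these orbits with $\Gamma$ is closed by the length bound and open by strict convexity, so it is all of $SM$.
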